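\documentclass[a4paper,12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\newsubsection}[1]%
{\vspace{\baselineskip}
\noindent\refstepcounter{subsection}\textbf{\thesubsection\ \ #1}}
\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\qed}{{\unskip\nobreak\hfill\hbox{ $\Box$}\par}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title{Real multiplication by any totally real field\\ and Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A surface with $p_g=1$ can have real multiplication only by a field of
degree at most seven. We show that in higher dimension every totally real
field occurs, with algebraic real multiplication.
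Any K3 type Hodge structure of dimension at most five over its
totally real endomorphism field $F\neq\QQ$ is the transcendental Hodge
structure of a simply connected projective manifold with $h^{2,0}=1$,
obtained by a Kummer construction on an abelian scheme.
On this manifold $F$ is spanned by rational self maps, and each
twisted polarization is proportional to a cup product.
We prove that the bound five is sharp for such constructions.
\end{abstract}

\

\noindent
Let $V$ be a K3 type Hodge structure whose endomorphism algebra $F$ is a
totally real field. In \cite{vG} van Geemen showed that such Hodge
structures exist for every $F$ and every $m=\dim_FV\geq 3$, and that the
totally positive elements of $F$ twist their polarizations.
He asked for geometric examples, for algebraic cycles inducing the action
of $F$, and for cycles relating a polarization to its twists.

These questions have mostly been studied for K3 surfaces.
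The fields which occur there were determined in \cite{BGS}, and explicit
families were given in \cite{vGS}. Hodge isometries are algebraic
\cite{Bu}. Real multiplication is known to be algebraic
on certain families, see \cite{Sch}, \cite{Va}, \cite{Fl}, \cite{vGS} and
\cite{O}. Preprints claiming the result for all K3 surfaces were withdrawn
in October 2026 (cf.\ \cite{LS}). In all of this work $[F:\QQ]\leq 7$, and no
surface with $p_g=1$ can go beyond that degree.

In this paper we treat the three questions for fields of arbitrary degree,
allowing any smooth projective variety with $h^{2,0}=1$.
This is the class of varieties considered by Moonen \cite{Mo}.
For every $F\neq\QQ$ and every $V$ with $m\leq 5$ we construct a simply
connected variety of this kind whose transcendental Hodge structure is $V$,
together with the required cycles (Theorem \ref{main}).
We do not prove any new case of the Hodge conjecture for products of K3
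surfaces, and for $m\geq 6$ we only show that the method cannot work.

It is easy to embed $V$ in the cohomology of an abelian variety. The
difficulty is to remove all the other holomorphic two forms.
We do so by letting the abelian variety move while $V$ stays fixed.
The Kuga Satake construction over $F$ provides a complex structure at one
real place of $F$ only. At the remaining places we choose one on a
multiplicity space, as in Shimura's `strange models' (\cite{D2}, section 6).
These choices are parametrized by a compact Shimura variety, and the
monodromy invariants in degree two are $V$ and divisor classes.
Abelian schemes of this kind go back to Kuga and Satake (\cite{Ku}, \cite{Sa}).
They are among the non-rigid families of Faltings \cite{Fa} and Saito \cite{Sai}.

The construction occupies sections \ref{clifford} and \ref{scheme}, the cycles are
found in section \ref{cycles} and the bound on $m$ is proved in section
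\ref{bound}. The last section lists what remains open.

\section{K3 type Hodge structures and Kummer varieties}

\newsubsection{Notation.}\label{notation}
A K3 type Hodge structure is a simple polarized rational Hodge structure
$(V,\psi)$ of weight two with $\dim V^{2,0}=1$. Throughout,
$F=End_{Hod}(V)$ is a totally real field with ring of integers $\cO_F$, and
$$
n=[F:\QQ]\geq 2,\qquad m=\dim_FV.
$$
We write $tr$ and $N$ for the trace and the norm from $F$ to $\QQ$.
For an $F$-vector space $U$ and an embedding $\sigma:F\hookrightarrow\RR$
we put $U_\sigma=U\otimes_{F,\sigma}\RR$, so that $U_\RR=\oplus_\sigma U_\sigma$.

We use the following facts (\cite{Z}; \cite{vG}, 2.6, 2.8, 3.2 and 4.2).
One has $m\geq 3$ and $\psi=tr(\Phi)$ for a symmetric $F$-bilinear form $\Phi$.
There is one embedding $\epsilon$ for which $V^{2,0}\subset V_\epsilon\otimes\CC$.
The form $\Phi_\epsilon$ has signature $((m-2)+,2-)$ and is negative definite on
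$V_2:=V_\RR\cap(V^{2,0}\oplus V^{0,2})$, whereas $\Phi_\sigma$ is positive
definite for $\sigma\neq\epsilon$. The Hodge group of $V$ is $SO(V,\Phi)$.
The polarizations of $V$ are the forms
$$
\psi_p:=tr(p\,\Phi),\qquad p\in F\ \mbox{totally positive}.
$$

\newsubsection{The transcendental Hodge structure.}\label{trans}
For a smooth projective variety $X$, let $T_X$ be the smallest Hodge
substructure of $H^2(X,\QQ)$ whose complexification contains $H^{2,0}(X)$. Then
$$
H^2(X,\QQ)=T_X\oplus NS(X)_\QQ .
$$
A morphism of Hodge structures defined on $T_X$ is determined by its
restriction to $H^{2,0}(X)$, and it is injective if this restriction is.
In particular, the graph of a dominant rational map $f$ from $X'$ to $X$
induces an injection $f^*:T_X\rightarrow T_{X'}$. These injections are
compatible with composition, and $T_X$ is a birational invariant.

A minimal surface with $p_g=1$ has $b_2=22-8q-K^2\leq 22$ by Noether's
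formula. So if $V\cong T_X$ for a surface $X$, then $mn\leq 21$ and $n\leq 7$.

\newsubsection{Kummer varieties.}\label{kummer}
Let $\cY\rightarrow B$ be an abelian scheme, with $\cY$ and $B$ smooth,
connected and projective. Let $\Delta$ be a finite group acting compatibly on $\cY$ and $B$,
and let $X$ be a smooth projective variety birational to $\cY/\Delta$.
As quotient singularities are rational, we have
$$
H^{2,0}(X)\cong H^{2,0}(\cY)^\Delta .
$$
We call $X$ a Kummer variety of K3 type if this space is spanned by one form,
whose restriction to the fibers of $\cY$ is non-zero.
The classical Kummer surfaces are the case where $B$ is a point,
$\dim\cY=2$ and $\Delta=\{\pm1\}$.

\newsubsection{Theorem.}\label{main}
Let $V$ and $F$ be as in \ref{notation}. There is a Kummer variety $X$ of K3
type with $T_X\cong V$ if and only if $m\leq 5$. For $m\leq 5$ one can choose
$X$, of dimension $39n-15$, with the following properties.
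\begin{enumerate}
\item $X$ is simply connected.
\item For each non-zero $a\in\cO_F$ there is a dominant rational map $f_a$ from
$X$ to itself such that $f_a^*$ is multiplication by $a^2$ on $T_X$.
Every endomorphism of the Hodge structure $H^2(X,\QQ)$ is induced by an
algebraic cycle on $X\times X$.
\item For each totally positive $p\in F$ there are a smooth projective
surface $S_p$, a morphism $\phi_p:S_p\rightarrow X$ and a
$\kappa_p\in\QQ_{>0}$ such that
$$
-\int_{S_p}\phi_p^*v\cup\phi_p^*w\,=\,\kappa_p\,\psi_p(v,w)
\qquad(v,w\in T_X\cong V).
$$
For any two such elements $p,p'$, the isomorphism
$\phi_p^*v\mapsto\phi_{p'}^*v$ between the two copies of $V$ is induced by an
algebraic cycle on $S_p\times S_{p'}$.
\end{enumerate}

\newsubsection{Corollary.}\label{threefolds}
Every $V$ as in \ref{notation} with $m\leq 5$ is the transcendental Hodge
structure of a simply connected smooth projective threefold with $h^{2,0}=1$.
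In particular, each totally real field $F\neq\QQ$ is the endomorphism
algebra of $T_{X'}$ for such a threefold $X'$.

\ts
Take for $X'$ a smooth threefold which is a complete intersection of very ample
divisors in $X$. By the Lefschetz hyperplane theorem it has the same $\pi_1$ and
the same $H^2$ as $X$. For any $F$ there exist $V$ with $m=3$ (\cite{vG}, 3.2).
\qed

\section{The Clifford algebra}\label{clifford}

\newsubsection{A quadratic space of dimension five.}\label{five}
From here until the end of section \ref{cycles} we assume $m\leq5$. Let
$$
W:=V\oplus F^{5-m}.
$$
We extend $\Phi$ to $W$ by the standard sum of squares on the second summand, to
which we give Hodge type $(1,1)$. Choose an orthogonal $F$-basis $e_1,\ldots,e_5$ of
$W$ and let $d_i=\Phi(e_i,e_i)$. We number it so that
$\epsilon(d_1),\epsilon(d_2)<0$. All the other numbers $\sigma(d_i)$ are then positive.

Let $C$ be the even Clifford algebra of $(W,\Phi)$ over $F$, with the
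convention $w^2=\Phi(w,w)$. It is central simple of degree four.
We write $x\mapsto x^*$ for the involution which reverses products of vectors.
The element $z=e_1\cdots e_5$ is central in the full Clifford algebra, and
$$
z^*=z,\qquad z^2=\delta:=d_1\cdots d_5 .
$$
Note that $\delta$ is totally positive.
The products of two distinct $e_i$ are skew for $*$ and the products of four are
symmetric. Thus the space of symmetric elements is
$$
Sym(C)\,=\,F\oplus Wz,\qquad\mbox{and}\quad (wz)^2=\delta\,\Phi(w,w)\quad(w\in W).
$$
It has dimension six, so $*$ is of symplectic type.

Let $\tau:C\rightarrow F$ be a quarter of the reduced trace. It sends an element to its
coefficient of $1$ in the basis of monomials in the $e_i$, and
$\tau(xy)=\tau(yx)$, $\tau(x^*)=\tau(x)$.

\newsubsection{The real places.}\label{places}
For $\sigma\neq\epsilon$ the algebra $C_\sigma$ is isomorphic to $M_2(\HH)$.
The monomials are orthogonal for the form $\tau(xy^*)$, and we find
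$$
\tau(xx^*)>0\qquad(x\in C_\sigma,\ x\neq0).
$$

At the place $\epsilon$, choose an orthogonal basis $f_1,f_2$ of $V_2$ with
$f_1^2=f_2^2=-1$ such that $\omega=f_1+if_2$ spans $V^{2,0}$.
As in the Kuga Satake construction, let
$$
J:=f_1f_2\in C_\epsilon,\qquad\mbox{so}\quad J^2=-1,\quad J^*=J^{-1},\quad
\omega J=i\omega .
$$
Conjugation by $J$ is $-1$ on $V_2$ and $+1$ on its orthogonal complement in
$W_\epsilon$. Using the monomials in an orthogonal basis of $W_\epsilon$ which contains
$f_1,f_2$, we find
$$
\tau(xJx^*J^{-1})>0\qquad(x\in C_\epsilon,\ x\neq0).
$$

\newsubsection{The alternating form.}\label{form}
The identity component of $SO(W_\epsilon)$ acts transitively on the negative
definite planes. So there is a $u\in C_\epsilon$, in the identity component of the
Spin group, such that $uu^*=1$ and $uJu^*$ is a real multiple of $e_1e_2$.
We define $b=\pm e_1e_2\in C$, with the sign chosen so that
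$$
b=\sqrt{\epsilon(\beta)}\;uJu^*\quad\mbox{in}\ C_\epsilon,\qquad
\mbox{where}\quad\beta:=d_1d_2=-b^2 .
$$
Here $\beta$ is totally positive and $b^*=-b$.

Let $H=C^3$, viewed as a left $C$-module. It has dimension $2g$ over $\QQ$, where $g:=24n$.
We define
$$
E:H\times H\longrightarrow\QQ,\qquad
E(x,y)=tr\Bigl(\sum_{k=1}^3\tau(x_k\,b\,y_k^*)\Bigr).
$$
This form is non-degenerate and alternating, the $H_\sigma$ are
mutually orthogonal, and
$$
E(cx,y)=E(x,c^*y)\qquad(c\in C).
$$
For $s\in C$ we put $E_s(x,y):=E(sx,y)$. The form $E_s$ is alternating if and
only if $s\in Sym(C)$.

We say that a complex structure $I$ on $H_\sigma$ is positive if it preserves $E$
and $E(x,Ix)>0$ for $x\neq 0$.

\newsubsection{Lemma.}\label{positive}
Left multiplication by $J$ is a positive complex structure on $H_\epsilon$.
For $\sigma\neq\epsilon$, right multiplication by
$j_\sigma:=b/\sqrt{\sigma(\beta)}$ is a positive complex structure on $H_\sigma$.

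\ts
Both maps have square $-1$. They preserve $E$ because $J^*J=1$ and
$j_\sigma bj_\sigma^*=b$. It suffices to check positivity on one
coordinate. For a non-zero $x\in C_\epsilon$ put $y=xu$. Then by \ref{places}
$$
\tau(xb(Jx)^*)\,=\,\sqrt{\epsilon(\beta)}\;\tau(yJy^*J^{-1})\,>\,0 .
$$
For a non-zero $x\in C_\sigma$ we have $bj_\sigma^*=\sqrt{\sigma(\beta)}$, hence
$\tau(xb(xj_\sigma)^*)=\sqrt{\sigma(\beta)}\,\tau(xx^*)>0$.
\qed

\newsubsection{The group $G$.}\label{group}
Let $G$ be the identity component of the algebraic group over $\QQ$ of
$C$-linear automorphisms of $H$ which preserve $E$.

For each $\sigma$ we have $C_\sigma\otimes\CC=End(N_\sigma)$ with
$\dim N_\sigma=4$, and $*$ is the adjoint for an alternating form on $N_\sigma$. Thus
$$
H_\CC=\oplus_\sigma\,N_\sigma\otimes M_\sigma,\qquad \dim M_\sigma=12,
$$
and on each summand $E$ is the product of that alternating form with a symmetric form on
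$M_\sigma$. Therefore
$$
G_\CC=\prod_\sigma SO(M_\sigma),\qquad End_G(H)=C,
$$
and $G$ is obtained by restriction of scalars from an absolutely almost simple
group over $F$. In particular, the $G$-invariant alternating forms on $H$ are
the $E_s$ with $s\in Sym(C)$.

The real group $G_\epsilon$ commutes with $J$, so it preserves the definite form
$E(x,Jy)$ and is compact. For $\sigma\neq\epsilon$, the group $G_\sigma$
is the unitary group of a skew Hermitian form on $\HH^6$. Hence
$$
G(\RR)\,\cong\, SO(12)\times SO^*(12)^{n-1}.
$$
This group is connected, it is not compact since $n\geq2$, and each
factor $SO^*(12)$ has real rank three.

\section{An abelian scheme with constant transcendental part}\label{scheme}

\newsubsection{The period domain.}
For $\sigma\neq\epsilon$ let $\cD_\sigma$ be the set of positive complex
structures on $H_\sigma$ which commute with $C$. It is non-empty by Lemma
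\ref{positive}. It is the Hermitian symmetric domain of $SO^*(12)$, of dimension
$15$, and it is holomorphically embedded in the Siegel space of $(H_\sigma,E)$
(\cite{Kot}, section 4; \cite{Sa}, Chapter IV). Let
$$
\cD:=\prod_{\sigma\neq\epsilon}\cD_\sigma .
$$
A point $t\in\cD$, together with $J$ on $H_\epsilon$, defines a complex structure
$I_t$ on $H_\RR$ for which $E$ is a Riemann form. Since $G_\epsilon$ commutes with $J$,
the holomorphic map $t\mapsto I_t$ is equivariant for $G(\RR)$.

\newsubsection{The arithmetic groups.}\label{arith}
Fix an order $\cO\subset C$ which contains $\cO_F$, and let $\Lambda=\cO^3\subset H$.
The stabilizer $\Gamma_1$ of $\Lambda$ in $G(\QQ)$ is a lattice in $G(\RR)$.
It is cocompact, because the compact factor $G_\epsilon$ makes $G$ anisotropic.
Its image in $SO^*(12)^{n-1}$ is an irreducible lattice.

Let $\Gamma\subset\Gamma_1$ be the subgroup generated by the elements of finite
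order. It is normal, and it contains $-1$ and the non-central element
$diag(-1,1,1)$. Both lie in $G$, as they have determinant one on each $M_\sigma$.
By Margulis' normal subgroup theorem (\cite{Ma}, Chapter IV), a non-central
normal subgroup of $\Gamma_1$ has finite index. So $\Gamma$ has finite index in $\Gamma_1$.

Choose a torsion free normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put
$$
B:=\Gamma'\backslash\cD,\qquad
\cY:=(\Lambda\rtimes\Gamma')\backslash(H_\RR\times\cD),\qquad
\Delta:=\Gamma/\Gamma'.
$$
Then $\cY\rightarrow B$ is a polarized abelian scheme with fibers
$Y_t=(H_\RR/\Lambda,I_t)$, and $B$ and $\cY$ are smooth projective varieties
(\cite{Ku}; \cite{Sa}, Chapter IV). The group $\Delta$ acts on both, and
$\dim\cY=24n+15(n-1)$.

By Borel's density theorem, $\Gamma'$ is Zariski dense in $G$.
A compact subgroup of $SO(12)$ is algebraic, so the image of $\Gamma'$ in
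$G_\epsilon$ is also dense in the usual topology.

\newsubsection{Lemma.}\label{vanishing}
We have $H^1(\Gamma',H^\vee)=0$, and $H^2(B,\QQ)$ is of type $(1,1)$.

\ts
Let $K$ be a maximal compact subgroup of $G(\RR)$, let ${\mathfrak g}$ be the Lie algebra
of $G(\RR)$ and let $U$ be a finite dimensional complex representation.
Matsushima's formula (\cite{BW}, Chapter VII) reads
$$
H^q(\Gamma',U)=\oplus_\pi\,H^q({\mathfrak g},K;\pi\otimes U)^{m(\pi)},
$$
where $\pi$ runs over the irreducible unitary representations of $G(\RR)$ and $m(\pi)$ is the
multiplicity in $L^2(\Gamma'\backslash G(\RR))$.

For a non-compact simple group, a non-trivial irreducible unitary representation has no
$({\mathfrak g},K)$-cohomology in degrees less than the real rank, for any finite
dimensional coefficients (\cite{BW}, V.3.3 and V.3.4; \cite{Zu}).
Let $q\leq2$. By the K\"unneth formula, only those $\pi$ contribute which are trivial on all the
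factors $SO^*(12)$. The functions in such a $\pi$ are functions on $G_\epsilon$ invariant under
the dense image of $\Gamma'$, so they are constant. Thus
$$
H^q(\Gamma',U)=H^q({\mathfrak g},K;U)\qquad(q\leq2).
$$
The right hand side vanishes for a non-trivial irreducible $U$ (\cite{BW}, II.3).
As $H_\CC^\vee$ is a sum of copies of the $M_\sigma$, the first claim follows.

For $U=\CC$ we find that $H^2(B,\CC)$ is the space of invariant two forms on $\cD$.
The center of $K$ contains a circle acting by scalar multiplication on the holomorphic tangent space of
$\cD$, so these forms have type $(1,1)$.
\qed

\newsubsection{Proposition.}\label{fixed part}
Restriction to any fiber $Y_t$ gives an isomorphism of Hodge structures
$$
T_\cY\,\stackrel{\cong}{\longrightarrow}\,\{E_{vz}:\,v\in V\}\,\cong\, V .
$$
In particular $h^{2,0}(\cY)=1$. The group $\Delta$ acts trivially on $T_\cY$.

\ts
The Leray spectral sequence of $\cY\rightarrow B$ degenerates (\cite{D1}, 4.1.1).
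By Lemma \ref{vanishing} we thus have an exact sequence of Hodge structures
$$
0\longrightarrow H^2(B,\QQ)\longrightarrow H^2(\cY,\QQ)\longrightarrow
H^2(Y_t,\QQ)^{\Gamma'}\longrightarrow 0,
$$
whose first term is of type $(1,1)$. As $\Gamma'$ is Zariski dense in $G$, the last term is
$$
\{E_s:\,s\in Sym(C)\}\,\cong\, F\oplus Wz .
$$

We determine its Hodge decomposition. The element $s=\omega z$ acts as zero on $H_\sigma$ for
$\sigma\neq\epsilon$, and $sJ=is$ by \ref{places}. So $E_s(I_tx,y)=iE_s(x,y)$. As
$E_s$ is alternating, it is of type $(2,0)$, and its conjugate $E_{\bar\omega z}$ is of type $(0,2)$.

Now let $s\in F_\CC\oplus W^{1,1}z$. Its component at $\epsilon$ commutes with $J$. Its
other components commute with $I_t$, since $I_t$ is $C$-linear at those places. Thus
$E_s(I_tx,I_ty)=E_s(x,y)$, and $E_s$ is of type $(1,1)$.

So $w\mapsto E_{wz}$ is an injective morphism of Hodge structures, and $H^2(\cY,\QQ)$ is
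the direct sum of $V$ and a Hodge structure of type $(1,1)$. This proves the first two statements.
The last one holds because $\Gamma\subset G(\QQ)$ fixes every $E_s$.
\qed

\newsubsection{Proposition.}\label{simply}
Let $X$ be a projective resolution of singularities of $X_0:=\cY/\Delta$. Then $X$ is a
simply connected Kummer variety of K3 type, and $T_X\cong T_\cY\cong V$.

\ts
By \ref{kummer} and Proposition \ref{fixed part} we have $h^{2,0}(X)=1$, and the two form is non-zero on
the fibers of $\cY$. The rational map from $\cY$ to $X$ embeds $T_X$ in the simple Hodge structure
$T_\cY$, so this embedding is an isomorphism.

The variety $X_0$ is the quotient of the contractible space $H_\RR\times\cD$ by the
properly discontinuous action of $\Lambda\rtimes\Gamma$. By \cite{Ar}, its fundamental group is the
quotient of $\Lambda\rtimes\Gamma$ by the subgroup generated by the elements which have a fixed point.

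An element $\gamma\in\Gamma$ of finite order fixes some $t\in\cD$, so $(0,\gamma)$ fixes $(0,t)$.
These elements generate $\Gamma$, by its definition.
For $\lambda\in\Lambda$ the element $(\lambda,-1)$ fixes $(\lambda/2,t)$ for any $t$, and
$(\lambda,-1)(0,-1)=(\lambda,1)$. Hence $X_0$ is simply connected.
Resolving quotient singularities does not change the fundamental group
(\cite{Ko}, Theorem 7.8).
\qed

\newsubsection{Remark.}
For fixed $(V,\Phi)$, the element $b$ and the groups $\Gamma,\Gamma'$ can be kept fixed while the period
$\omega$ moves in a connected component of its domain. So the varieties $X_0$ come in
families whose period map is onto this component, which has dimension $m-2$.

\section{Real multiplication and twisted polarizations}\label{cycles}

\newsubsection{Proof of Theorem \ref{main}.2.}
A non-zero $a\in\cO_F$ maps $\Lambda$ into itself and commutes with $\Gamma$ and with all the $I_t$.
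It defines an isogeny $[a]$ of the abelian scheme $\cY$ which commutes with $\Delta$.
Thus it induces a finite endomorphism of $X_0$, and a dominant rational self map $f_a$ of $X$.
On a fiber we have
$$
[a]^*E_s(x,y)=E(sax,ay)=E_{a^2s}(x,y).
$$
So $f_a^*$ is multiplication by $a^2$ on $T_X$.

The identity $4a=(a+1)^2-(a-1)^2$ shows that the squares of elements of $\cO_F$ span $F$ over $\QQ$.
Hence every element of $F$ is the action on $T_X$ of a rational linear combination of graphs of
the $f_a$. We have
$$
End_{Hod}(H^2(X,\QQ))=F\times End(NS(X)_\QQ),
$$
so it remains to obtain the second factor. Let $\eta$ be an ample class and let $D,D'$ be divisors.
The cycle $(D\cdot\eta^{\dim X-2})\times D'$ acts as $x\mapsto(x\cdot D\cdot\eta^{\dim X-2})D'$, which is zero on $T_X$.
By the Hodge index theorem these maps span $End(NS(X)_\QQ)$.
\qed

\newsubsection{Intersection numbers on a fiber.}
Let $Y=Y_t$. For a totally positive $a\in F$ the class $E_a\in H^2(Y,\QQ)$ is ample, and $E_1=E$.
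The top self intersection $E_a^g$ and the numbers $E_{wz}^2\cdot E_a^{g-2}$ only produce twists
of $\Phi$ by squares. To obtain all twists we mix two ample classes. Define
$$
\ell:F\longrightarrow F,\qquad \ell(a)=12\,tr(a)-a .
$$

\newsubsection{Lemma.}\label{numbers}
There is a constant $\kappa\in\QQ_{>0}$ such that, for all $a\in F$ and $w\in W$,
$$
-\,E_{wz}^2\cdot E_a\cdot E^{g-3}\,=\,\kappa\; tr\bigl(\delta\,\ell(a)\,\Phi(w,w)\bigr).
$$

\ts
For $s\in Sym(C)$ we have $E_s^g=P(s)E^g$, where the Pfaffian $P$ is a polynomial with
$P(1)=1$ and $P(s)^2=\det(s_{|H})$. Let $s=\alpha+wz$ with $\alpha\in F$. Since $wz$ has reduced trace
zero and square $\delta\Phi(w,w)$, the reduced norm of $s$ is $(\alpha^2-\delta\Phi(w,w))^2$.
The $F$-linear determinant of $s$ on $H=C^3$ is the twelfth power of the reduced norm. Therefore
$$
(E_\alpha+E_{wz})^g\,=\,N\bigl(\alpha^2-\delta\Phi(w,w)\bigr)^{12}\,E^g .
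$$
For $\alpha\neq0$, the terms of degree two in $w$ give
$$
{g\choose 2}\,E_{wz}^2\cdot E_\alpha^{g-2}\,=\,
-12\,N(\alpha)^{24}\;tr\bigl(\delta\alpha^{-2}\Phi(w,w)\bigr)\,E^g .
$$
We substitute $\alpha=1+ra$ and differentiate at $r=0$:
$$
(g-2){g\choose 2}\,E_{wz}^2\cdot E_a\cdot E^{g-3}\,=\,
-12\;tr\bigl(\delta\,(24\,tr(a)-2a)\,\Phi(w,w)\bigr)\,E^g .
$$
As $E^g>0$, the lemma follows.
\qed

\newsubsection{Proof of Theorem \ref{main}.3.}
The $\QQ$-linear map $\ell$ has eigenvalues $-1$ and $12n-1$, so it is bijective, and $\ell(1)>0$.
Thus $\ell$ maps the totally positive cone of $F_\RR$ onto an open cone which contains $1$.

Let $p$ be totally positive. Then $p/\delta$ is a fourth power in $F_\RR$, and $F$ is dense in $F_\RR$.
So there is a non-zero $c\in F$ such that $p/(\delta c^4)$ lies in this open cone. After multiplying $c$ by an integer
we may assume $c\in\cO_F$. Hence
$$
p=\delta\,c^4\,\ell(a)\qquad\mbox{with}\quad a\in F\ \mbox{totally positive}.
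$$

Let $\mu:\tilde\cY\rightarrow\cY$ be a resolution of the indeterminacy of the rational map from $\cY$ to $X$.
Let $\cY^0\subset\cY$ be a dense open set over which $\mu$ is an isomorphism. We fix one fiber $Y$ which meets
$\cY^0$, and use it for all $p$.

Let $\Sigma\subset Y$ be a smooth surface which is the complete intersection of one
very ample divisor with class a multiple of $E_a$ and $g-3$ very ample divisors with class a multiple of $E$.
After translating $\Sigma$, we may assume that $[c](\Sigma)$ meets $\cY^0$.
Then there is a blow up $S_p$ of $\Sigma$ on which $[c]$ lifts to a morphism to $\tilde\cY$.
We obtain morphisms
$$
\iota_p:S_p\longrightarrow Y,\qquad\phi_p:S_p\longrightarrow X .
$$
The pull-backs of $T_X$ and of $T_\cY$ to $\tilde\cY$ coincide. So $\phi_p^*v=\iota_p^*E_{vz}$ for $v\in V$,
and this is the pull-back of $E_{c^2vz}$ under $S_p\rightarrow\Sigma\subset Y$.
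By Lemma \ref{numbers}, $-\int(\phi_p^*v)^2$ is a fixed positive rational multiple of
$$
tr\bigl(\delta\,\ell(a)\,c^4\,\Phi(v,v)\bigr)=\psi_p(v,v).
$$
This is the first statement.

For the second, we identify $V$ with its image in $H^2(Y,\QQ)$. The inverse
$$
R:H^{2g-2}(Y,\QQ)\longrightarrow H^2(Y,\QQ)
$$
of the cup product with $E^{g-2}$ is induced by an algebraic cycle, since $Y$ is an abelian variety \cite{Li}.
Consider the algebraic endomorphism
$$
L:=R\circ\iota_{p*}\circ\iota_p^*
$$
of $H^2(Y,\QQ)$. The map $\iota_{p*}\iota_p^*$ is the cup product with a multiple of $[c]_*(E_a\cdot E^{g-3})$,
which is a $G$-invariant class. So $L$ commutes with $G$. It preserves the Hodge structure
$H^2(Y,\QQ)^G$, and therefore also its transcendental part $V$.

The map $L$ is injective on $V$, because the cup product is non-degenerate on $\iota_p^*V$.
Hence there is a polynomial $Q\in\QQ[x]$ with $Q(L)L=1$ on $V$. The algebraic correspondence
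$$
\iota_{p'}^*\circ Q(L)\circ R\circ\iota_{p*}:\;H^2(S_p,\QQ)\longrightarrow H^2(S_{p'},\QQ)
$$
sends $\phi_p^*v$ to $\phi_{p'}^*v$.
\qed

\section{The bound on the dimension}\label{bound}

\newsubsection{}
It remains to prove the `only if' part of Theorem \ref{main}. The point is that the invariant
two forms on an abelian scheme are all the symmetric elements of an algebra with involution.
The condition $h^{2,0}=1$ leaves very few possibilities for this algebra.

\newsubsection{Proposition.}
Let $X$ be a Kummer variety of K3 type with $T_X\cong V$, where $V$ is as in \ref{notation}.
Then $m\leq5$.

\ts
Let $\cY\rightarrow B$ and $\Delta$ be as in \ref{kummer}, and let $Y$ be a fiber.
A $\Delta$-invariant ample class on $\cY$ gives an invariant polarization of the
local system with fiber $H_1(Y,\QQ)$. Let
$$
A\subset End(H_1(Y,\QQ))
$$
be the algebra of $\Delta$-equivariant endomorphisms of this local system, and let $*$ be the adjoint for the polarization.
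By Deligne's theorems (\cite{D1}, 4.1.1, 4.1.2 and 4.2.6), $A$ is a semisimple algebra and a Hodge substructure,
and the image of $H^2(\cY,\QQ)^\Delta$ in $H^2(Y,\QQ)$ is the space of all invariant alternating forms.
As in \ref{form}, this space is $Sym(A)(-1)$.

The Hodge decomposition is a grading of the algebra $A_\CC$,
$$
A_\CC=A^{-1}\oplus A^0\oplus A^1,
$$
which is preserved by $*$. By the definition in \ref{kummer}, $V$ embeds in $Sym(A)(-1)$ and
$Sym(A_\CC)\cap A^1$ is the line $V^{2,0}$.

The Hodge group of $Y$ is connected and acts on $A$ by automorphisms which commute with $*$.
So it preserves each minimal $*$-stable two-sided ideal of $A_\CC$. The line $V^{2,0}$ lies in one of these ideals, say $A_1$.
Under the Hodge group it generates $V_\epsilon\otimes\CC$, which is the standard representation of $SO(m,\CC)$.
This representation does not contain the unit of $A_1$, which is invariant. Hence
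$$
m\,\leq\,\dim Sym(A_1)-1 .
$$

Either $A_1=End(N)$, or $A_1=End(N)\times End(N)^{op}$ with $*$ exchanging the factors.
The grading of $End(N)$ comes from a grading of $N$, since derivations of $End(N)$ are inner.
As only the degrees $0,\pm1$ occur, $N=N'\oplus N''$ has exactly two graded pieces, and the part of degree one of
$End(N)$ is $Hom(N'',N')$.

In the second case $Sym(A_1)\cong End(N)$. Its part of degree one is a line, so $\dim N'=\dim N''=1$ and $\dim Sym(A_1)=4$.

In the first case $*$ is the adjoint for a non-degenerate form on $N$. Let $d\in End(N)$ be $1/2$ on $N'$ and $-1/2$ on $N''$.
As $*$ preserves the grading, $d+d^*$ is a scalar. It is zero, because $d^*$ has the same eigenvalues as $d$.
So $N'$ and $N''$ are isotropic and dual to each other.
If the form is symmetric, then $Sym(A_1)\cong S^2N$, with part of degree one $S^2N'$. Thus $\dim N=2$ and $\dim Sym(A_1)=3$.
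If the form is alternating, then $Sym(A_1)\cong\wedge^2N$, with part of degree one $\wedge^2N'$. Thus $\dim N=4$ and $\dim Sym(A_1)=6$.

In all cases $m\leq5$.
\qed

\vspace{\baselineskip}\noindent
Together with Proposition \ref{simply} and section \ref{cycles}, this completes the proof of Theorem \ref{main}.

\section{What the Hodge conjecture still predicts}

\newsubsection{The fibers.}
Proposition \ref{fixed part} identifies the copies of $V$ in $H^2(Y_t,\QQ)$ and $H^2(Y_{t'},\QQ)$ for all
$t,t'\in\cD$. The Hodge conjecture predicts a cycle on $Y_t\times Y_{t'}$ which induces this identification.
We have not constructed one. This is why we used a single fiber in the proof of Theorem \ref{main}.3.

\newsubsection{The threefolds.}
The maps $f_a$ do not preserve the threefolds $X'$ of Corollary \ref{threefolds}.
The real multiplication on $X'$ would be algebraic if the Lefschetz standard conjecture held for $X$ in degree two.
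We do not know whether it does.

\newsubsection{K3 surfaces.}
If $V\cong T_S$ for a K3 surface $S$ and $m\leq5$, then the Hodge conjecture predicts a cycle on $S\times Y_t$
which maps $T_S$ onto the copy of $V$ in $H^2(Y_t,\QQ)$. With such a cycle, the argument at the end of section
\ref{cycles} and the isogenies $[a]$ would show that $F$ acts on $T_S$ by algebraic cycles.
The dimension of $Y_t$ is linear in $[F:\QQ]$, whereas that of the Kuga Satake variety is exponential.
Finding this cycle remains an open problem.

\newsubsection{Larger dimension.}
For $m\geq6$ and $F$ of large degree, we do not know whether $V$ is the transcendental Hodge structure of any smooth
projective variety. By section \ref{bound}, such a variety cannot be a Kummer variety of K3 type.

\end{document}
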